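\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\vspace{3pt}\noindent\underline{#1 step}:}

\begin{document}
\title{Beyond the ball: Lindqvist's conjecture\\ fails for the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1994 Lindqvist conjectured that, among convex domains, the ball has the
first Dirichlet eigenfunction with the best power concavity.
We disprove this for the Laplace operator: in every sufficiently large dimension
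a smooth convex domain beats the concavity exponent of the ball by a fixed factor.
We also show that the conjecture is true up to a factor $14$ in all dimensions.
\end{abstract}

\section{Introduction}
Let $p>0$. A positive function $u$ in a convex set is called {\em $p$-concave}
if $u^p$ is concave. This property becomes stronger as $p$ increases, and
logconcavity is its limit as $p\to0$.
Let $\Omega$ be a bounded convex domain in $\R^N$ and let $\phi$ solve
\begin{equation}\label{eq:1.1}
-\Delta\phi=\lambda\phi\quad\mbox{and}\quad\phi>0\quad\mbox{in}\quad\Omega,
\qquad \phi=0\quad\mbox{on}\quad\partial\Omega,
\end{equation}
so that $\lambda$ is the first Dirichlet eigenvalue of $\Omega$.
By a theorem of Brascamp and Lieb~\cite{BL}, $\phi$ is logconcave.
Ishige, Salani and Takatsu~\cite{IST} asked whether more is true, and conjectured that
$-\sqrt{-\log(\kappa\phi)}$ is concave for small $\kappa>0$.
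Crasta and Fragal\`a~\cite{CF} confirmed this (see also \cite{QSW}), and
Lu and Tuerkoen~\cite{LT} then proved the stronger fact that the {\em concavity exponent}
$$
p(\Omega):=\sup\{p>0\,:\,\mbox{$\phi$ is $p$-concave in $\Omega$}\}
$$
is always positive. Narrow sectors show that it can be arbitrarily small.

It remains to understand how far beyond logconcavity an eigenfunction can go.
Lindqvist~\cite{L} conjectured that the extreme case is the unit ball $B_N$ of $\R^N$:
\begin{equation}\label{eq:1.2}
p(\Omega)\le p(B_N)\quad\mbox{for every bounded convex domain $\Omega\subset\R^N$}.
\end{equation}
(His conjecture also covers a nonlinear version of \eqref{eq:1.1}, which we do not discuss.)
The following is known.
\begin{itemize}
\item[(a)] Gallo and Moraschi~\cite{GM} proved \eqref{eq:1.2} for $N=2$,
with equality only for disks.
\item[(b)] Squassina~\cite{S} proved that, in every dimension, the ball is a strict local
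maximizer of $p(\Omega)$ for the Hausdorff distance, up to similarities.
For $N=3,4$ he obtained \eqref{eq:1.2} for centrally symmetric domains
with an irreducible symmetry group.
\item[(c)] One has $p(B_N)\ge 8/(N+7)$, and $Np(B_N)\to8$ as $N\to\infty$.
(See \cite[Theorem~1.3]{S}.)
\end{itemize}
The general case $N\ge3$ is recorded as open in \cite{S}. Our subject is the following question.
\begin{itemize}
\item[({\bf Q1})] Does the ball have the most concave first eigenfunction in every dimension?
If it does not, by how much can it be beaten?
\end{itemize}
We show that \eqref{eq:1.2} is false for all large $N$, and that even the
constant $8$ in (c) can be exceeded (see Theorem~\ref{T1}).
On the other hand, $p(\Omega)<98/N$ for every bounded convex domain in $\R^N$, so that the
ball is optimal up to a universal factor (see Theorem~\ref{T2}).
The latter result comes from a pointwise lower bound for the determinant of the
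Hessian of $-\log\phi$ (see Theorem~\ref{T3}).

Section~2 contains a lemma which reduces the estimate of $p(\Omega)$ to interior points,
and an analysis of radial solutions. The theorems are stated in Section~3.
We construct the counterexamples in Section~4 and prove the upper bounds in Section~5.

\section{The concavity exponent}
We write $\nabla^2$ for the Hessian and $I$ for the identity matrix.
Inequalities between symmetric matrices are meant in the sense of quadratic forms.
A bounded convex domain is called {\em regular} if its boundary is smooth and has positive
principal curvatures. Every bounded convex domain is a Hausdorff limit of regular ones,
and central symmetry can be kept in the approximation (see \cite[Section~3.4]{Sc}).

\begin{definition}
Let $f$ be a positive smooth function in a convex domain and $v:=-\log f$.
Set $H_f:=\nabla^2v$. If $H_f>0$, set
\begin{equation}\label{eq:2.1}
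Q_f:=H_f^{-1}\nabla v\cdot\nabla v=\max_{\xi}\,\{2\nabla v\cdot\xi-H_f\xi\cdot\xi\}.
\end{equation}
\end{definition}
Since $\nabla^2f^p=-pf^p(H_f-p\nabla v\otimes\nabla v)$, the function $f$ is $p$-concave
if and only if $pQ_f\le1$.
For the solution of \eqref{eq:1.1} we have $H_\phi\ge(\pi/\mbox{diam}\,\Omega)^2I$,
by \cite[Theorem~1.5]{AC} and approximation. Hence
$$
\beta(\Omega):=\sup_\Omega Q_\phi=\frac1{p(\Omega)}.
$$
Separation of variables gives
\begin{equation}\label{eq:2.2}
\beta(\Omega\times\Omega')=\beta(\Omega)+\beta(\Omega'),\qquad\beta((-1,1))=1.
\end{equation}

We shall use a standard gradient bound for convex domains.
If $u\in C(\overline\Omega)\cap C^2(\Omega)$ vanishes on $\partial\Omega$, then
\begin{equation}\label{eq:2.3}
\|\nabla u\|_\infty\le C\left(\ep^{-1}\|u\|_\infty+\ep\|\Delta u\|_\infty\right)
\quad\mbox{for any $\ep>0$},
\end{equation}
where $C$ depends only on $N$. (Combine barriers in supporting half-balls of radius $\ep$
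with the interior gradient estimate.)
In particular $\phi$ is Lipschitz continuous. A positive concave function in $\Omega$ is bounded below
by a positive multiple of $\dist(\cdot,\partial\Omega)$, so $\beta(\Omega)\ge1$.
It also follows that, if $\Omega_j\to\Omega$ in the Hausdorff distance, then the eigenvalues
converge, and the normalized eigenfunctions, extended by zero, converge uniformly in $\R^N$
and in $C^2_{\rm loc}(\Omega)$.

Let $v:=-\log\phi$, $H:=H_\phi$ and $L:=\Delta-2\nabla v\cdot\nabla$.
From \eqref{eq:1.1} and its derivatives we get
\begin{equation}\label{eq:2.4}
\Delta v=\lambda+|\nabla v|^2,\qquad Lv=\lambda-|\nabla v|^2,\qquad
L\nabla v=0,\qquad LH=2H^2.
\end{equation}
The next lemma is due to Lu and Tuerkoen \cite[Lemmas~2.1 and 2.2]{LT}. We include a short proof.

\begin{lemma}\label{L1}
If $\Omega$ is regular, then $LQ_\phi\ge-6\lambda$ in $\Omega$, and $Q_\phi(x)\to1$ as $x\to\partial\Omega$.
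\end{lemma}
{\bf Proof.}
Fix $x_0\in\Omega$ and set $\xi(x):=(H^{-1}\nabla v)(x_0)-(x-x_0)$.
By \eqref{eq:2.1} the function $\tilde Q:=2\nabla v\cdot\xi-H\xi\cdot\xi$ touches $Q_\phi$
from below at $x_0$. At this point $H\xi=\nabla v$. Hence the terms of $L\tilde Q$
containing $L\xi$ cancel, and $\xi\cdot\nabla\Delta v=2|\nabla v|^2$. By \eqref{eq:2.4},
$$
LQ_\phi\ge L\tilde Q=-4\Delta v-2|H\xi|^2+4\,\xi\cdot\nabla\Delta v-2\Delta v=-6\lambda
\quad\mbox{at $x_0$}.
$$
Near $\partial\Omega$, both $|\nabla\phi|$ and the restriction of $-\nabla^2\phi$ to
$(\nabla\phi)^\perp$ are uniformly positive, by the Hopf lemma.
Taking the Schur complement of the block on $(\nabla\phi)^\perp$ in
$H=\phi^{-2}\nabla\phi\otimes\nabla\phi-\phi^{-1}\nabla^2\phi$, we find
$Q_\phi=|\nabla\phi|^2/(|\nabla\phi|^2+O(\phi))\to1$.
$\Box$\medskip

The following lemma allows us to ignore a boundary layer, and with it all edges and corners.
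Its proof localizes the quadratic barrier used in \cite{LT}.

\begin{lemma}\label{L2}
Let $\Omega$ be a bounded convex domain in $\R^N$ and $K\subset\Omega$ a nonempty compact set.
Set $r:=\sup_\Omega\dist(\cdot,K)$ and
$$
K^*:=\left\{x\in\Omega\,:\,\mbox{$|x-z|\le r$ and $\phi(x)\ge e^{-\frac{N+3}2}\phi(z)$
for some $z\in K$}\right\}.
$$
Then
\begin{equation}\label{eq:2.5}
\beta(\Omega)\le\lambda r^2+\max\Big\{1,\,\max_{K^*}Q_\phi\Big\}.
\end{equation}
Moreover, $\beta(\Omega_j)\to\beta(\Omega)$ whenever regular domains $\Omega_j$ converge to $\Omega$.
\end{lemma}
{\bf Proof.}
Let $\Omega_j\to\Omega$ be regular, with $K\subset\Omega_j$, and mark the corresponding
objects by the index $j$. Set
$$
S_j:=\sup\{Q_j(x)-\lambda_j|x-z|^2\,:\,x\in\Omega_j,\ z\in K\},
$$
so that $\beta(\Omega_j)\le S_j+\lambda_jr_j^2$.
Suppose that $S_j>1$. By Lemma~\ref{L1} the supremum is attained at some
$(x_j,z_j)\in\Omega_j\times K$. Here $z_j$ is a point of $K$ nearest to $x_j$, so $|x_j-z_j|\le r_j$.
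Applying $L_j$ in the variable $x$ and using the convexity of $v_j$, we obtain
$$
0\ge-6-2N+4\nabla v_j(x_j)\cdot(x_j-z_j)\ge-6-2N+4\big(v_j(x_j)-v_j(z_j)\big).
$$
Hence $\phi_j(x_j)\ge e^{-(N+3)/2}\phi_j(z_j)$.
Consequently every limit point of such points $x_j$ lies in $K^*$, which is a compact subset of $\Omega$.
Since $S_j\le Q_j(x_j)$ and $Q_j\to Q_\phi$ locally uniformly,
$\limsup\beta(\Omega_j)$ is at most the right-hand side of \eqref{eq:2.5}.
The same convergence gives $\beta(\Omega)\le\liminf\beta(\Omega_j)$, which proves \eqref{eq:2.5}.
Letting $K$ exhaust $\Omega$, we also get $\limsup\beta(\Omega_j)\le\beta(\Omega)$.
$\Box$\medskip

We turn to radial functions. Let $\kappa\in\{0,1\}$, and assume that $n\ge34$ if $\kappa=1$.
Let $f_n$ be the radial solution of
\begin{equation}\label{eq:2.6}
\Delta f_n=\left(\kappa n|x|^2-\frac{n^2}4\right)f_n\quad\mbox{in}\quad\R^n,\qquad f_n(0)=1.
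\end{equation}
It is an entire function of $t:=|x|^2$. Define $b_n$ and $m_n$ by
$$
-\frac{\nabla f_n}{f_n}=nb_n(t)\,x,\qquad m_n(t):=1+\frac{2tb_n'(t)}{b_n(t)},
$$
and put $s:=\sqrt{1-t}$ for $t<1$.

\begin{lemma}\label{L3}
The function $f_n$ is positive in a ball $B(0,R_n)$ with $1\le R_n<\infty$ and has a simple zero
at $|x|=R_n$. In this ball the following hold.
\begin{itemize}
\item[{\rm(i)}] $H_{f_n}\ge nb_nI\ge(n/4)I$, $m_n\ge1$ and $H_{f_n}^{-1}(nb_nx)=x/m_n$.
\item[{\rm(ii)}] As $n\to\infty$, uniformly with all $t$-derivatives on compact subsets of $[0,1)$,
$$
1-2tb_n\to s,\qquad m_n\to\frac1s,\qquad\frac1nQ_{f_n}\to\frac{s(1-s)}2.
$$
\item[{\rm(iii)}] $Q_{f_n}\le(n+7)/8+32\kappa$. Furthermore, for any $\tau\in(0,1/4)$
there is $c_\tau>0$ such that, for all large $n$,
$Q_{f_n}\le(1/8-c_\tau)n$ wherever $|t-3/4|\ge\tau$.
\end{itemize}
\end{lemma}
For $\kappa=0$ this recovers assertion~(c). The use of critical points in the proof of (iii)
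corresponds to \cite[Section~2]{S}.
\vspace{3pt}\newline
{\bf Proof.}
Equation \eqref{eq:2.6} becomes
\begin{equation}\label{eq:2.7}
b_n+\frac2ntb_n'=tb_n^2+\frac14-\frac{\kappa t}n.
\end{equation}
The Taylor coefficients $\gamma_k$ of $b_n$ therefore satisfy
$$
\gamma_0=\frac14,\qquad\left(1+\frac2n\right)\gamma_1=\frac1{16}-\frac\kappa n,\qquad
\left(1+\frac{2k}n\right)\gamma_k=\sum_{i+j=k-1}\gamma_i\gamma_j\quad(k\ge2).
$$
They are positive, and $\gamma_1\ge1/32$ if $\kappa=1$.
By induction they are bounded by, and converge as $n\to\infty$ to, the Taylor coefficients of
the solution $b=1/(2(1+s))$ of $b=tb^2+1/4$.
So the radius of convergence $R_n^2$ is at least $1$, and $b_n\to b$ locally uniformly
in the complex unit disk.
If $R_n$ were infinite, \eqref{eq:2.7} would give $b_n'\ge nb_n^2/4$ for large $t$,
and $b_n$ would blow up. So $R_n<\infty$.
By Pringsheim's theorem $R_n^2$ is a pole of the meromorphic function $b_n$.
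It is thus the first positive zero of $f_n$, and this zero is simple by uniqueness for the ODE.

The matrix $H_{f_n}=nb_nI+2nb_n'\,x\otimes x$ has the radial eigenvalue $nb_nm_n$.
This gives (i) and $Q_{f_n}=ntb_n/m_n$, and then (ii).

To prove (iii), let $\rho:=|x|$ and $z(\rho):=n\rho\,b_n(\rho^2)$.
Then $Q:=Q_{f_n}=z^2/z'$ and $m:=m_n=\rho z'/z$, so that $\rho^2z'=Qm^2$.
Note that $Q(0)=0$ and that $Q\to1$ as $\rho\to R_n$. By \eqref{eq:2.6},
$$
z''=2zz'-(n-1)\left(\frac{z'}\rho-\frac z{\rho^2}\right)-2\kappa n\rho.
$$
At a critical point $\rho>0$ of $Q$ we have $z''=2(z')^2/z$. Multiplying by $\rho^2/z$, we find there
$2m^2=2Qm^2-(n-1)(m-1)-2\kappa t/b_n$.
Since $b_n\ge\gamma_1t$ and $m\ge1$, this yields
\begin{equation}\label{eq:2.8}
Q\le1+(n-1)\frac{m-1}{2m^2}+32\kappa\quad\mbox{at every critical point of $Q$}.
\end{equation}
The function $(m-1)/(2m^2)$ attains its maximum $1/8$ at $m=2$ and decreases for $m>2$.
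This proves the first bound in (iii).
For $t\le3/4-\tau$ and for $t=3/4+\tau$, the second bound follows from (ii).
Since all $\gamma_k$ are positive, $\log b_n$ is a convex function of $\log t$, so $m_n$ is nondecreasing.
Hence, for $t\ge3/4+\tau$,
$$
m_n(t)\ge m_n(3/4+\tau)\to(1/4-\tau)^{-1/2}>2,
$$
and \eqref{eq:2.8} gives the second bound at every local maximum in this range, which suffices.
$\Box$

\section{Main results}
Our first theorem disproves \eqref{eq:1.2} and so answers the first part of ({\bf Q1}).

\begin{theorem}\label{T1}
There exist $\theta>0$ and $N_*$ with the following property.
For every $N\ge N_*$ there is a bounded, smooth, uniformly convex and centrally symmetric
domain $\Omega\subset\R^N$ such that
$$
p(\Omega)\ge(1+\theta)\,p(B_N).
$$
\end{theorem}
In view of (b), such a domain cannot be a small perturbation of the ball.
We start instead from a product of two balls in $\R^n$.
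By \eqref{eq:2.2} and Lemma~\ref{L3}, its value of $\beta$ exceeds $2n/8$ by at most a constant,
and $Q_\phi$ is close to its maximum only near a product of two spheres.
If the radii of the balls are different, a convex potential can lower $Q_\phi$ there by any
prescribed constant. The potential is then traded for one extra, thin, dimension,
which costs only $1$.

The second theorem says that the gain over the ball is bounded.

\begin{theorem}\label{T2}
For every $N\ge1$ and every bounded convex domain $\Omega\subset\R^N$,
$$
p(\Omega)\le\frac{8e^{5/2}}N<\frac{98}N\qquad\mbox{and}\qquad p(\Omega)<14\,p(B_N).
$$
\end{theorem}

\begin{corollary}\label{C1}
Let $p_N$ be the supremum of $p(\Omega)$ over all bounded convex domains in $\R^N$.
Then $Np_N$ converges as $N\to\infty$, and
$$
8=\lim_{N\to\infty}Np(B_N)<\lim_{N\to\infty}Np_N=\sup_{N}Np_N\le8e^{5/2}.
$$
\end{corollary}
Theorem~\ref{T2} rests on the following strengthening of the Brascamp--Lieb theorem,
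in which neither the eigenvalue nor the diameter appears.

\begin{theorem}\label{T3}
Let $\Omega$ be a bounded convex domain in $\R^N$ and let $\phi$ solve \eqref{eq:1.1} with
$\|\phi\|_{L^2(\Omega)}=1$. Then
$$
\det\left(-\nabla^2\log\phi\right)\ge\left(\pi e^{-3/2}\right)^N\phi^4\quad\mbox{in}\quad\Omega.
$$
\end{theorem}
Evaluation at the center of a cube shows that $\pi e^{-3/2}$ cannot be replaced by a number
larger than $\pi^2/4$.

We have not computed $N_*$, and our construction would give a very large value.
The following question remains open.
\begin{itemize}
\item[({\bf Q2})] What is the first dimension in which \eqref{eq:1.2} fails, and what is the
limit of $Np_N$?
\end{itemize}
In particular, we do not decide \eqref{eq:1.2} for $N=3$.

\section{Proof of Theorem~\ref{T1}}
Let $D=D_1\times D_2$, where $D_1$ and $D_2$ are balls in $\R^n$. For $x=(x_1,x_2)\in D$, set
$$
d_i:=\dist(x_i,\partial D_i),\qquad d_-:=\min\{d_1,d_2\},\qquad d_+:=\max\{d_1,d_2\}.
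$$
We consider functions $f$, $V\in C^\infty(\overline D)$ such that, for some $c>0$,
\begin{equation}\label{eq:4.1}
\Delta f=Vf,\qquad\nabla^2V\ge cI,\qquad cd_1d_2\le f\le c^{-1}d_1d_2,\qquad
H_f\ge\frac c{d_+}I\quad\mbox{in}\quad D.
\end{equation}
Thus $f$ is the Dirichlet ground state of $-\Delta+V$ in $D$, with eigenvalue $0$.

\begin{proposition}\label{P1}
For all large $n$ there exist $D$, $f$ and $V$ satisfying \eqref{eq:4.1} and
$Q_f\le n/4-3$ in $D$.
\end{proposition}
{\bf Proof.}
In this proof matrices are measured in the operator norm, and the constants in $O(\cdot)$
do not depend on $n$. Take $f_n$ from Lemma~\ref{L3} with $\kappa=1$ and set
$$
D:=B(0,R_n)\times B(0,\sqrt2R_n),\qquad
\bar f(x):=f_n(x_1)f_n(x_2/\sqrt2),\qquad\bar v:=-\log\bar f.
$$
Then $\Delta\bar f=\bar V\bar f$, where $\bar V=n|x_1|^2+n|x_2|^2/4-3n^2/8$, and
\begin{equation}\label{eq:4.2}
\nabla^2\bar V\ge\frac n2I,\qquad H_{\bar f}\ge\frac n8I.
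\end{equation}
Since the zero of $f_n$ is simple, Lemma~\ref{L3}~(i) shows that $\bar f$ and $\bar V$
satisfy \eqref{eq:4.1}, with $c$ depending on $n$.

\step{1st} We define the perturbation. Let $a_1:=1$, $a_2:=1/2$ and
$$
t_i:=a_i|x_i|^2,\qquad s_i:=\sqrt{1-t_i},\qquad\sigma:=s_2-\frac{s_1}2-\frac14\qquad(t_1,t_2<1).
$$
The function $\sigma$ vanishes at $t_1=t_2=3/4$ and satisfies
\begin{equation}\label{eq:4.3}
(a_1\partial_{s_1}+a_2\partial_{s_2})\sigma=0.
\end{equation}
Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,1/8]$ and $\chi=1$
on $[1/4,\infty)$. Given $\delta>0$, choose an even function
$\omega\in C_c^\infty((-1/8,1/8))$ such that
\begin{equation}\label{eq:4.4}
|\omega|+|\omega'|\le\delta,\qquad\omega''\ge-\delta,\qquad\omega''(0)\ge512.
\end{equation}
For instance, take an even $\zeta\in C_c^\infty((-1,1))$ with $0\le\zeta\le1=\zeta(0)$ and,
for small $l>0$, integrate the function $600[\zeta(\sigma/l)-8l\zeta(8\sigma)]$ twice from $-\infty$.
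This function is even and has integral zero, so the result has compact support. Set
$$
\psi(x)=\Psi(t_1,t_2):=\omega(\sigma)\chi(s_1),\qquad f:=\bar fe^{-\psi}.
$$
On the support of $\Psi$ we have $s_1,s_2\ge1/8$. So $\psi$, extended by zero,
belongs to $C_c^\infty(D)$. Note that $\Psi$ does not depend on $n$.
Since $|\nabla t_i|\le2$ and $|\nabla^2t_i|\le2$ for $t_i\le1$, the gradient and the Hessian in $x$
of a function of $(t_1,t_2)$ are bounded by an absolute constant times its $C^2$ norm in $(t_1,t_2)$.

\step{2nd} We show that the new potential is convex.
We have $\Delta f=Vf$, where
\begin{align*}
V&=\bar V-\Delta\psi+2\nabla\bar v\cdot\nabla\psi+|\nabla\psi|^2\\
&=\bar V-2n\sum_{i=1}^2a_i\big(1-2t_ib_n(t_i)\big)\Psi_{t_i}
+4\sum_{i=1}^2a_it_i\big(\Psi_{t_i}^2-\Psi_{t_it_i}\big).
\end{align*}
By Lemma~\ref{L3}~(ii), the relation $\partial_{s_i}=-2s_i\partial_{t_i}$ and \eqref{eq:4.3},
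\begin{equation}\label{eq:4.5}
\frac{V-\bar V}n\to(a_1\partial_{s_1}+a_2\partial_{s_2})\Psi=\omega(\sigma)\chi'(s_1)=:U
\end{equation}
in $C^2$ with respect to $(t_1,t_2)$, as $n\to\infty$ with $\omega$ fixed.
The only term of $\nabla_x^2U$ which contains $\omega''$ is
$\chi'(s_1)\omega''(\sigma)\nabla\sigma\otimes\nabla\sigma$.
Since $\chi'\ge0$, it follows from \eqref{eq:4.4} that $\nabla_x^2U\ge-C_0\delta I$,
where $C_0$ depends only on $\chi$.
We now fix $\delta:=1/(8C_0)$ and a corresponding $\omega$.
Then \eqref{eq:4.2} and \eqref{eq:4.5} give $\nabla^2V\ge(n/4)I$ for large $n$.
Also $H_f=H_{\bar f}+\nabla^2\psi\ge H_{\bar f}/2$ for large $n$. This proves \eqref{eq:4.1}.

\step{3rd} We estimate $Q_f$. By Lemma~\ref{L3}~(i),
$$
X:=H_{\bar f}^{-1}\nabla\bar v=\left(\frac{x_1}{m_n(t_1)},\frac{x_2}{m_n(t_2)}\right),
$$
and $|X|\le2$ on the support of $\psi$. Completing the square in \eqref{eq:2.1} around $\xi=X$, we have
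$$
Q_f=Q_{\bar f}+W_n+H_f^{-1}Y\cdot Y,\qquad
W_n:=2\nabla\psi\cdot X-\nabla^2\psi\,X\cdot X,\qquad Y:=\nabla\psi-\nabla^2\psi\,X.
$$
Since $Y=O(1)$ and $H_f\ge(n/16)I$, this gives
\begin{equation}\label{eq:4.6}
Q_f=Q_{\bar f}+W_n+O(1/n)\quad\mbox{uniformly in $D$}.
\end{equation}
Now $\nabla t_i\cdot X=2t_i/m_n(t_i)$ and $\nabla^2t_i\,X\cdot X=2t_i/m_n(t_i)^2$.
Hence $W_n$ is a function of $(t_1,t_2)$, and it converges uniformly to a bounded continuous function $W$.
At $t_1=t_2=3/4$ we have $s_1=s_2=1/2$, $\nabla\psi=0$ and
$\nabla^2\psi=\omega''(0)\nabla\sigma\otimes\nabla\sigma$.
There $m_n\to2$, so that $\nabla s_i\cdot X\to-3/4$ and $\nabla\sigma\cdot X\to-3/8$. Therefore
$$
W\left(\frac34,\frac34\right)=-\frac9{64}\,\omega''(0)\le-72.
$$
Choose $\tau\in(0,1/4)$ such that $W\le-70$ in the square $\max_i|t_i-3/4|\le\tau$.
By Lemma~\ref{L3}~(iii) we have $Q_{\bar f}\le n/4+66$ in $D$.
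So \eqref{eq:4.6} gives $Q_f\le n/4-3$ in this square for large $n$.
Outside the square, Lemma~\ref{L3}~(iii) and \eqref{eq:4.6} give
$Q_f\le n/4-c_\tau n+O(1)$, which is less than $n/4-3$ for large $n$.
$\Box$\medskip

It is classical that the first eigenfunction of a thin domain is approximated with the help of a
Schr\"odinger operator on the base; see \cite{GJ,FS}.
Here we need to control $Q_\phi$, which involves second derivatives, up to the edges of the domain.
Lemma~\ref{L2} makes this possible.

\begin{proposition}\label{P2}
Assume \eqref{eq:4.1} and $Q_f\le\beta_0$ in $D$. Set
$$
k(x):=\sqrt{\ep^{-2}+V(x)},\qquad h(x):=\frac\pi{2k(x)},\qquad
\Omega_\ep:=\{(x,y)\in D\times\R\,:\,|y|<h(x)\}.
$$
Then $\Omega_\ep$ is convex for small $\ep>0$, and
$\displaystyle\limsup_{\ep\to0}\beta(\Omega_\ep)\le\beta_0+1$.
\end{proposition}
{\bf Proof.}
In this proof $n$, $D$, $f$ and $V$ are fixed, and constants do not depend on $\ep$.
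Since $\nabla^2h=-(\pi/4)\ep^3(\nabla^2V+O(\ep^2))<0$, the domain $\Omega_\ep$ is convex.
Let $\phi$ and $\lambda$ be as in \eqref{eq:1.1} for $\Omega_\ep$, with $\max\phi=1$, and set
$$
\eta:=k(x)y,\qquad\mu:=\lambda-\ep^{-2},\qquad\phi_0:=f(x)\cos\eta.
$$
Comparison with inscribed and circumscribed cylinders over $D$ shows that $\mu=O(1)$.
Since $\eta=(y/\ep)\sqrt{1+\ep^2V}$, we have
\begin{equation}\label{eq:4.7}
(\ep\partial_y)^j\cos\eta=O(1),\qquad
\nabla_x^i(\ep\partial_y)^j\cos\eta=O(\ep^2)\qquad(i\ge1,\ j\ge0).
\end{equation}
For any smooth function $g=g(x)$,
\begin{equation}\label{eq:4.8}
(\Delta+\lambda)(g\cos\eta)=(\Delta g-Vg+\mu g)\cos\eta
+2\nabla g\cdot\nabla_x\cos\eta+g\,\Delta_x\cos\eta.
\end{equation}

\step{1st} We prove that, after multiplying $\phi$ by a positive constant,
\begin{equation}\label{eq:4.9}
\phi=(f+q)\cos\eta+w,\qquad\|q\|_{C^{1,1/2}(\overline D)}\le C\ep^2,\qquad\|w\|_\infty\le C\ep^4,
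\end{equation}
where $q=q(x)$ vanishes on $\partial D$. Set
$$
J:=\frac{\cos\eta}h,\qquad g(x):=\int_{-h}^hJ\phi\,dy,\qquad w:=\phi-g\cos\eta.
$$
Then $0\le g\le2$, $g=0$ on $\partial D$ and $w=0$ on $\partial\Omega_\ep$.
Moreover, $w$ is orthogonal to $\cos\eta$ on each vertical segment.
Over the open set $D$, the function $\phi$ is smooth up to $y=\pm h$, and $J\phi$ vanishes there
to second order. We may therefore differentiate twice under the integral sign.
Using \eqref{eq:1.1} and integrating by parts in $y$, we obtain
\begin{equation}\label{eq:4.10}
\Delta g-Vg+\mu g=E:=\int_{-h}^h(2\nabla_xJ\cdot\nabla_x\phi+\phi\,\Delta_xJ)\,dy.
\end{equation}
Since $|\nabla_xJ|+|\Delta_xJ|\le C\ep$, we have
\begin{equation}\label{eq:4.11}
\|E\|_\infty\le C\ep^2(1+\|\nabla_x\phi\|_\infty).
\end{equation}
By \eqref{eq:2.3}, $\nabla\phi=O(1/\ep)$. Hence $E=O(\ep)$, and \eqref{eq:2.3} in $D$ gives
$\nabla g=O(1)$. By \eqref{eq:4.7} and \eqref{eq:4.8}, the function $F:=(\Delta+\lambda)w$ satisfies
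$\|F\|_\infty\le\|E\|_\infty+C\ep^2$. We claim that
\begin{equation}\label{eq:4.12}
\|w\|_\infty+\ep\|\nabla w\|_\infty\le C\ep^2\|F\|_\infty.
\end{equation}
Indeed, let $M(x):=\int_{-h}^hw^2\,dy$, which vanishes on $\partial D$.
The second Dirichlet eigenvalue of $(-h,h)$ is $4k^2$, so the orthogonality yields
$$
\frac12\Delta M\ge\int_{-h}^hw\,\Delta_xw\,dy=\int_{-h}^h(w_y^2-\lambda w^2+wF)\,dy
\ge(4k^2-\lambda)M-\|F\|_\infty\sqrt{2hM}.
$$
Here $4k^2-\lambda\ge2\ep^{-2}$. Looking at a maximum point of $M$, we find $M\le C\ep^5\|F\|_\infty^2$.
Thus the mean square of the zero extension of $w$ over any ball of radius $\ep$ is at most
$C\ep^4\|F\|_\infty^2$.
This extension satisfies $-\Delta|w|\le\lambda|w|+\|F\|_\infty$ weakly in $\R^{2n+1}$.
The local maximum principle \cite[Theorem~8.17]{GT} in such balls gives
$\|w\|_\infty\le C\ep^2\|F\|_\infty$, and \eqref{eq:2.3} then gives \eqref{eq:4.12}.

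As $F=O(\ep)$, we get $\nabla w=O(\ep^2)$, and hence $\nabla_x\phi=O(1)$.
Returning to \eqref{eq:4.11} and \eqref{eq:4.12}, we conclude that $E=O(\ep^2)$ and $w=O(\ep^4)$.

The function $g$ is nonnegative and uniformly Lipschitz continuous, and $\max g\ge1/2$.
So $\int_Dgf\,dx$ is bounded above and below by positive constants.
Testing \eqref{eq:4.10} with $f$ gives $\mu=O(\ep^2)$.
We now multiply $\phi$, and with it $g$, $w$ and $E$, by the bounded factor which makes
$q:=g-f$ orthogonal to $f$ in $L^2(D)$. Then
$$
\Delta q-Vq=E-\mu g=O(\ep^2)\quad\mbox{in}\quad D,\qquad q=0\quad\mbox{on}\quad\partial D.
$$
Since $0$ is a simple eigenvalue of $-\Delta+V$, we have $\|q\|_{L^2(D)}\le C\ep^2$.
Near a point of $\partial D$, use polar coordinates in each factor for which $d_i=0$,
and extend $q$ by odd reflection in the corresponding radial variables.
The extension solves a uniformly elliptic equation in divergence form, with Lipschitz leading
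coefficients and with right-hand side $O(\ep^2)$.
Interior $C^{1,1/2}$ estimates (see \cite[Sections~8.6 and 8.11]{GT}) complete the proof of \eqref{eq:4.9}.

\step{2nd} For $\delta\in(0,1)$, set
$$
K_\delta:=\{(x,y)\in\Omega_\ep\,:\,d_-\ge\delta\ep,\ \cos\eta\ge\delta\}.
$$
Allowing constants to depend on $\delta$, we prove that
\begin{equation}\label{eq:4.13}
Q_\phi\le\beta_0+1+C\sqrt\ep\quad\mbox{in}\quad K_\delta.
\end{equation}
Fix $z_0=(x_0,y_0)\in K_\delta$. We first consider $\phi_0$. We have
$$
H_{\phi_0}=A+\tan\eta\,\nabla^2\eta,\qquad A:=H_f+\frac{\nabla\eta\otimes\nabla\eta}{\cos^2\eta},
$$
where $H_f$ acts on the $x$-components.
Here $\nabla_x\eta=O(\ep^2)$, $\partial_y\eta=k$ and $\nabla^2\eta=O(\ep)$.
By \eqref{eq:4.1}, for $\xi=(\xi',\xi'')\in\R^{2n}\times\R$ we have, at $z_0$,
\begin{equation}\label{eq:4.14}
H_{\phi_0}\xi\cdot\xi=(1+O(\ep))\,A\xi\cdot\xi
\ge\frac1C\left(\frac{|\xi'|^2}{d_+}+\frac{|\xi''|^2}{\ep^2}\right).
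\end{equation}
The Cauchy--Schwarz inequality gives
$$
(\nabla\log\phi_0\cdot\xi)^2=(\nabla\log f\cdot\xi'-\tan\eta\,\nabla\eta\cdot\xi)^2
\le(Q_f+\sin^2\eta)\,A\xi\cdot\xi.
$$
Hence $Q_{\phi_0}(z_0)\le\beta_0+1+C\ep$.

Next we estimate $u:=\phi-\phi_0$.
Let $\ell$ be the first order Taylor polynomial of $q$ at $x_0$ and set
$$
\tilde w:=\phi-(f+\ell)\cos\eta=w+(q-\ell)\cos\eta.
$$
In the ball $B(z_0,\delta\ep/4)\subset\Omega_\ep$ we have $\tilde w=O(\ep^{7/2})$, by \eqref{eq:4.9}.
By \eqref{eq:4.8},
$$
-(\Delta+\lambda)\tilde w=(\mu f+(\mu-V)\ell)\cos\eta
+2\nabla(f+\ell)\cdot\nabla_x\cos\eta+(f+\ell)\Delta_x\cos\eta.
$$
The right-hand side is $O(\ep^2)$ and its gradient is $O(\ep)$.
Interior Schauder estimates at scale $\ep$ yield $|\nabla^j\tilde w(z_0)|\le C\ep^{7/2-j}$ for $j\le2$.
Now $u=\ell\cos\eta+\tilde w$, $|\ell(x_0)|\le C\ep^2d_-$ and $|\nabla\ell|\le C\ep^2$.
So, for $i+j\le2$,
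$$
|\nabla_x^i(\ep\partial_y)^ju(z_0)|\le
\left\{\begin{array}{ll}
C\ep^2d_-&\mbox{if $i=0$},\\
C\ep^2&\mbox{if $i=1$},\\
C\ep^{3/2}&\mbox{if $i=2$}.
\end{array}\right.
$$
Since $\phi_0(z_0)\ge c\delta d_-d_+$ and $d_\pm\ge\delta\ep$, in all three cases
\begin{equation}\label{eq:4.15}
d_+^{\,i/2}\,|\nabla_x^i(\ep\partial_y)^ju(z_0)|\le C\sqrt\ep\,\phi_0(z_0).
\end{equation}
The quantity $Q$ is invariant under linear changes of variables.
Choose linear coordinates in which $H_{\phi_0}(z_0)=I$.
In these coordinates $|\nabla\log\phi_0(z_0)|^2=Q_{\phi_0}(z_0)$ is bounded, and hence so are the first
and second derivatives of $\phi_0/\phi_0(z_0)$ at $z_0$.
By \eqref{eq:4.14} and \eqref{eq:4.15}, the derivatives of $u/\phi_0(z_0)$ of orders $0$, $1$ and $2$
are $O(\sqrt\ep)$ there. Consequently, at $z_0$,
$$
\nabla\log\phi=\nabla\log\phi_0+O(\sqrt\ep),\qquad H_\phi=I+O(\sqrt\ep),
$$
and \eqref{eq:4.13} follows.

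\step{3rd} We apply Lemma~\ref{L2} with $K=K_\delta$.
Any point of $\Omega_\ep$ can be brought into $K_\delta$ by moving $x$ by at most $\sqrt2\delta\ep$
with $\eta$ fixed, and then changing $\eta$ by at most $\pi\delta/2$.
Hence $r\le4\delta\ep$ and $\lambda r^2\le17\delta^2$ for small $\ep$.

Let $z'\in K_\delta^*$, and let $z\in K_\delta$ be a point as in the definition of $K_\delta^*$.
Since $|z'-z|\le4\delta\ep$, each of the three quantities $d_1$, $d_2$ and $\cos\eta$ is at most
$9$ times as large at $z'$ as at $z$.
By \eqref{eq:4.9} we have $|u|\le C(\ep^2d_-+\ep^4)$ in $\Omega_\ep$, so
$|u(z)|+|u(z')|\le C\ep\,\phi_0(z)$.
Thus the inequality $\phi(z')\ge\phi(z)/C$ implies $\phi_0(z')\ge\phi_0(z)/(2C)$ for small $\ep$.
But $\phi_0$ is comparable to the product $d_1d_2\cos\eta$.
It follows that each of the three factors at $z'$ is also bounded below by a fixed positive multiple
of its value at $z$.
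This means that $K_\delta^*\subset K_{\delta'}$ for some $\delta'>0$ independent of $\ep$.
By \eqref{eq:2.5}, and by \eqref{eq:4.13} with $\delta'$ in place of $\delta$,
$$
\limsup_{\ep\to0}\beta(\Omega_\ep)\le\beta_0+1+17\delta^2.
$$
It remains to let $\delta\to0$.
$\Box$\medskip

\noindent{\bf Proof of Theorem~\ref{T1}.}
Fix a large $n$ in Proposition~\ref{P1}, and then a small $\ep$ in Proposition~\ref{P2}.
We obtain a bounded, centrally symmetric, convex domain $\Omega_*$ of dimension $N_0:=2n+1$ with
\begin{equation}\label{eq:4.16}
\beta(\Omega_*)\le\frac n4-1<\frac{N_0}8.
\end{equation}
Write $N=jN_0+i$ with $0\le i<N_0$. By \eqref{eq:2.2}, the product
$(\Omega_*)^j\times(-1,1)^i$ has $\beta=j\beta(\Omega_*)+i$.
By Lemma~\ref{L2} there is a regular, centrally symmetric domain $\Omega\subset\R^N$ with
$$
\beta(\Omega)\le\frac{\beta(\Omega_*)}{N_0}N+N_0.
$$
On the other hand, $\beta(B_N)/N\to1/8$ by Lemma~\ref{L3} with $\kappa=0$.
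The theorem therefore holds with any $\theta>0$ such that $1+\theta<N_0/(8\beta(\Omega_*))$.
$\Box$

\section{Proofs of Theorems~\ref{T2} and \ref{T3}}
In this section $\|\phi\|_{L^2(\Omega)}=1$ and $d\nu:=\phi^2\,dx$, and $v$, $H$ and $L$ are as in
\eqref{eq:2.4}. Let $G_\Omega$ be the Dirichlet heat kernel of $\Omega$. The operators
$$
[P_tg](x):=\frac{e^{\lambda t}}{\phi(x)}\int_\Omega G_\Omega(x,z,t)\phi(z)g(z)\,dz
$$
preserve positivity and satisfy $P_t1=1$ and $\partial_tP_tg=LP_tg$.
For a symmetric matrix $M$, let $M_+$ be its positive part and let $|M|$ now denote its
Hilbert--Schmidt norm.
The next lemma says that small eigenvalues of $H$ persist for a long time under $P_t$.

\begin{lemma}\label{L4}
For any $a>0$ and $t\ge0$,
$$
P_t\,|(aI-H)_+|^2\ge|(aI-(1+2at)H)_+|^2\quad\mbox{in}\quad\Omega.
$$
\end{lemma}
{\bf Proof.}
Denote the left-hand side by $u$ and the right-hand side by $\Theta$.
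They are bounded and continuous in $\Omega\times[0,\infty)$, and they agree at $t=0$.
Set $Z:=v-\min v+(\lambda+1)t\ge0$. Then $(\partial_t-L)Z\ge1$ by \eqref{eq:2.4}, and
$Z\to\infty$ as $x\to\partial\Omega$ or $t\to\infty$.
If the lemma fails, then, for small $\delta>0$, the function $\Theta-u-\delta Z$ attains a positive
maximum at some $(x_0,t_0)\in\Omega\times(0,\infty)$. Set
$$
M:=(aI-(1+2at_0)H(x_0))_+,\qquad\tilde\Theta:=2\tr[M(aI-(1+2at)H)]-|M|^2.
$$
Since $|B_+|^2=\max_{M'\ge0}\{2\tr(M'B)-|M'|^2\}$ for any symmetric $B$,
the smooth function $\tilde\Theta$ touches $\Theta$ from below at $(x_0,t_0)$.
At this point $M$ commutes with $H$, and $LH=2H^2$ gives
$$
(\partial_t-L)\tilde\Theta=-4a\tr(MH)+4(1+2at_0)\tr(MH^2)=-4\tr(M^2H)\le0.
$$
So $(\partial_t-L)(\tilde\Theta-u-\delta Z)<0$ at an interior maximum point, which is impossible.
$\Box$\medskip

\noindent{\bf Proof of Theorem~\ref{T3}.}
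By approximation we may assume that $\Omega$ is regular.
Fix $y\in\Omega$ and let $h_1,\dots,h_N>0$ be the eigenvalues of $H(y)$. Set
$$
F(x,t):=\frac{e^{\lambda t}G_\Omega(x,y,t)}{\phi(x)\phi(y)},\qquad
S(t):=\int_\Omega F\log F\,d\nu.
$$
By boundary regularity and the Hopf lemma, $F$ is smooth and positive on
$\overline\Omega\times(0,\infty)$. It solves $\partial_tF=LF$, and $\int gF\,d\nu=[P_tg](y)$.
In particular $F\,d\nu$ is a probability measure, and $S\ge0$.
We compare a lower and an upper bound for $S(\ep)$ as $\ep\to0$.

\step{1st} We use the entropy computation of Bakry and \'Emery~\cite{BE}. With $w:=\log F$,
\begin{align*}
(\partial_t-L)(Fw)&=-F|\nabla w|^2,\\
(\partial_t-L)(F|\nabla w|^2)&=-2F\left(|\nabla^2w|^2+2H\nabla w\cdot\nabla w\right).
\end{align*}
For $g\in C^2(\overline\Omega)$ we have $\int Lg\,d\nu=\int\mbox{div}(\phi^2\nabla g)\,dx=0$. Hence
$$
S'\le0,\qquad S''\ge2\int_\Omega|\nabla^2w|^2F\,d\nu.
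$$
Let $G(x,t):=(4\pi t)^{-N/2}e^{-|x|^2/(4t)}$. The quotient $G_\Omega(x,y,t)/G(x-y,t)$ is the
probability that a Brownian bridge from $x$ to $y$ stays in $\Omega$.
It is logconcave in $x$, by Pr\'ekopa's theorem (see \cite[Section~6]{BL}).
Therefore $-\nabla^2w\ge(2t)^{-1}I-H$.
Comparing diagonal entries in an eigenbasis of $H$, we get $|\nabla^2w|\ge|((2t)^{-1}I-H)_+|$.
Lemma~\ref{L4} with $a=1/(2t)$ now yields
$$
S''(t)\ge2\sum_{i=1}^N\left(\frac1{2t}-2h_i\right)_+^2=\sum_{i=1}^N\frac{(1-4h_it)_+^2}{2t^2}.
$$
Since $S\ge0$ and $S'\le0$, we have $S(\ep)\ge\int_\ep^T(t-\ep)S''(t)\,dt$ for any $T>\ep$.
Evaluating the integrals, we obtain, as $\ep\to0$,
\begin{equation}\label{eq:5.1}
S(\ep)\ge\frac12\sum_{i=1}^N\left(\log\frac1{4h_i\ep}-\frac52\right)+o(1).
\end{equation}

\step{2nd} Since $G_\Omega(x,y,t)\le G(x-y,t)$,
$$
S(\ep)\le\lambda\ep-\frac N2\log(4\pi\ep)+v(y)+[P_\ep v](y)
-\int_\Omega\frac{|x-y|^2}{4\ep}F(x,\ep)\,d\nu.
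$$
The function $\phi v$ is bounded and continuous, so $[P_\ep v](y)\to v(y)$.
In the last integral substitute $x=y+\sqrt\ep\,\xi$. For fixed $\xi$ the quotient $G_\Omega/G$
tends to $1$. By Fatou's lemma the lower limit of this integral is at least $N/2$. Hence
\begin{equation}\label{eq:5.2}
S(\ep)\le2v(y)-\frac N2\log(4\pi e\ep)+o(1).
\end{equation}
By \eqref{eq:5.1} and \eqref{eq:5.2} we have $4v(y)\ge\sum_i\log(\pi e^{-3/2}/h_i)$,
which is the desired inequality at $y$.
$\Box$\medskip

To deduce Theorem~\ref{T2} we need two results from convex geometry.
\begin{itemize}
\item {\em The functional Santal\'o inequality} \cite{AKM}.
Let $\psi:\R^N\to\R\cup\{+\infty\}$ be convex, with $0<\int e^{-\psi}dx<\infty$ and
$\int xe^{-\psi}dx=0$. If $\psi^*$ is its Legendre transform, then
$\int e^{-\psi}dx\int e^{-\psi^*}dx\le(2\pi)^N$.
\item {\em Borell's theorem} \cite{Bo} (see also \cite{FLM}).
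If $g$ is positive and concave in a bounded convex domain $\Omega\subset\R^N$, then
$q\mapsto(q+1)\cdots(q+N)\int_\Omega g^q\,dx$ is logconcave in $(0,\infty)$.
\end{itemize}
We use the first one as in the proof of the reverse logarithmic Sobolev inequality in \cite{CFG}.
\vspace{3pt}\newline
{\bf Proof of Theorem~\ref{T2}.}
Set
$$
p:=p(\Omega),\qquad c:=\pi e^{-3/2},\qquad k:=8e^{5/2},\qquad
\Lambda(s):=\log\int_\Omega\phi^s\,dx.
$$
Let $\langle\cdot\rangle$ denote the mean with respect to the probability measure
$e^{-\Lambda(k)}\phi^k\,dx$. After a translation we have $\langle x\rangle=0$.
Note that $\langle v\rangle=-\Lambda'(k)$ and, by integration by parts,
$k\langle x\cdot\nabla v\rangle=N$.
Let $\psi:=kv$, extended by $+\infty$ outside $\Omega$.
The map $\nabla\psi$ is injective in $\Omega$, and $\psi^*(\nabla\psi)=x\cdot\nabla\psi-\psi$.
By Theorem~\ref{T3} and the Jensen inequality,
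\begin{align*}
\int_{\R^N}e^{-\psi^*}dx&\ge k^N\int_\Omega e^{kv-kx\cdot\nabla v}\det H\,dx
\ge(ck)^Ne^{\Lambda(k)}\left\langle e^{(2k-4)v-kx\cdot\nabla v}\right\rangle\\
&\ge(ck)^N\exp\left(\Lambda(k)-2(k-2)\Lambda'(k)-N\right).
\end{align*}
The functional Santal\'o inequality and $\Lambda(2)=0$ then give
\begin{equation}\label{eq:5.3}
\int_2^k(s-2)\Lambda''(s)\,ds=(k-2)\Lambda'(k)-\Lambda(k)
\ge\frac N2\log\frac{ck}{2\pi e}=N\log2.
\end{equation}
On the other hand, Borell's theorem for $g=\phi^p$ shows that
$$
\Lambda''(s)\le\sum_{j=1}^N\frac1{(s+jp)^2}\le\int_0^N\frac{d\tau}{(s+\tau p)^2}=\frac N{s(s+Np)}.
$$
So the left-hand side of \eqref{eq:5.3} is at most
$$
N\int_0^k\frac{ds}{s+Np}=N\log\left(1+\frac k{Np}\right).
$$
We conclude that $Np\le k$, which is the first assertion.
Since $p\le1$, and $p(B_N)\ge8/(N+7)$ by Lemma~\ref{L3}, we also have
$$
\frac p{p(B_N)}\le\frac{Np+7p}8\le\frac{k+7}8<14.\qquad\Box
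$$

\noindent{\bf Proof of Corollary~\ref{C1}.}
By \eqref{eq:2.2} the sequence $1/p_N$ is subadditive.
By Fekete's lemma, $1/(Np_N)$ converges to its infimum.
This infimum is less than $1/8$ by \eqref{eq:4.16}, and it is at least $1/(8e^{5/2})$
by Theorem~\ref{T2}.
$\Box$

\end{document}
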